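\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dj}{\dot{\Delta}_{j}}

\begin{document}
\begin{center}\large\bf
Navier-Stokes blow-up rates for the pressure\\ in critical and subcritical Besov spaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\varpi$ be the pressure of a Navier-Stokes solution $u$ on $\R^n$, $n\geq3$, which blows up at a finite time $T$, and let $\sigma_p:=-2+\frac np$ be the critical regularity of the pressure. For $n=3$ we prove that $\|\varpi(t)\|_{\dot B^{\sigma_p}_{p,q}}$ is unbounded for all $p,q<\infty$, with an explicit rate. This is the pressure analogue of the theorem of Gallagher, Koch and Planchon, and it reaches every regularity above $-2$. In all dimensions we prove that a bound on $\varpi$ in $\dot B^{\sigma_p}_{p,\infty}$, $p<\infty$, of any size, gives a bound on $u$ in $L^{n,\infty}$. We also prove the scale-invariant rate $\limsup_{t\nearrow T}(T-t)^{\epsilon/2}\|\varpi(t)\|_{\dot B^{-2+\epsilon}_{\infty,\infty}}\gtrsim1$ for all $\epsilon\in[0,2)$. The proofs use a weighted pointwise estimate for the pressure, a logarithmically weighted energy, and an interpolation inequality which bounds a divergence-free field in terms of its own pressure.
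\end{abstract}

\section{Introduction}
We consider an incompressible fluid of unit viscosity filling $\R^n$, $n\geq3$, with no external force. Its velocity $u$ and pressure $\varpi$ obey
\begin{equation}\label{ns}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\varpi=0,\qquad\nabla\cdot u=0,
\end{equation}
\begin{equation}\label{pressure}
\varpi=(-\Delta)^{-1}\nabla^2:(u\otimes u).
\end{equation}
These equations are invariant under $(u,\varpi)\mapsto(\lambda u(\lambda^2t,\lambda x),\lambda^2\varpi(\lambda^2t,\lambda x))$. Accordingly, the critical Besov regularities of the velocity and of the pressure are
\[
s_p:=-1+\frac np\qquad\text{and}\qquad\sigma_p:=-2+\frac np .
\]
We work with the class of solutions used by Davies and Koch \cite{DK}.

\begin{definition}
A {\em regular solution} on $(0,T)$ is a smooth solution of \eqref{ns}-\eqref{pressure} all of whose derivatives lie in $C((0,T);L^2(\R^n))$. It {\em blows up} at $T<\infty$ if it has no extension to a regular solution on a longer interval.
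\end{definition}

Which norms must become large at a blowup time, and how fast? The question has gained interest from the recent construction of blowup with a smooth force \cite{OpenAI,LR} and the announcement of blowup without one \cite{AB}, neither of which is used here. For the velocity, much is known. Extending work of Leray \cite{Leray}, Davies and Koch \cite{DK} proved that
\begin{equation}\label{dk}
\|u(t)\|_{\dot B^{s_p+\epsilon}_{p,q}}\gtrsim(T-t)^{-\epsilon/2}
\end{equation}
for a range of indices with $\epsilon\in[1,2]$, the case $\epsilon\in(0,1)$ being a consequence of the local theory. The critical case $\epsilon=0$ lies deeper. For $n=3$, unboundedness was proved in $L^3$ by Escauriaza, Seregin and \v Sver\'ak \cite{ESS}, in $L^{3,q}$ by Phuc \cite{Phuc}, and in $\dot B^{s_p}_{p,q}$, $3<p,q<\infty$, by Gallagher, Koch and Planchon \cite{GKP}; see also Albritton \cite{Alb}. Tao \cite{Tao} obtained a rate in $L^3$, which Feng, He and Wang \cite{FHW} extended to $L^{3,q}$.

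For the pressure the picture is much less complete. Berselli and Galdi \cite{BG} proved regularity when $\varpi\in L^r_tL^s_x$ with $\frac2r+\frac ns=2$ and $r<\infty$, and also when $\varpi$ is {\em small} in $L^\infty_tL^{n/2}_x$. Versions in Lorentz and Besov spaces appear in \cite{CZ,FJN,PY}. Seregin and \v Sver\'ak \cite{SS} proved regularity under a lower bound on $\varpi$ by a suitable potential. For a large bound in $L^\infty_tL^{3/2,\infty}_x$, Barker \cite{Barker} obtained a small, still supercritical, gain of integrability for $u$. Barker and Wang \cite{BW} record as an open problem whether a large bound in $L^\infty_tL^{3/2}_x$ prevents blowup.

We treat the critical case for the pressure in the whole non-endpoint Besov scale, and the subcritical case in the largest spaces of that scale.

\begin{theorem}\label{main}
Let $u$ be a regular solution on $(0,T)$ which blows up at $T$, and let $t_0\in(0,T)$.
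\begin{enumerate}
\item[(i)] If $n=3$ and $p,q\in[1,\infty)$, then for all $t$ sufficiently close to $T$,
\begin{equation}\label{crit}
\sup_{t_0\leq s\leq t}\|\varpi(s)\|_{\dot B^{\sigma_p}_{p,q}}\gtrsim_{\varphi,p,q}\Big(\log\log\log\log\frac1{T-t}\Big)^2 .
\end{equation}
\item[(ii)] If $n=3$ and $\sup_{t_0\leq t<T}\|\varpi(t)\|_{\dot B^{\sigma_p}_{p,\infty}}<\infty$ for some $p<\infty$, then
\begin{equation}\label{limit}
\lim_{t\nearrow T}\|\varpi(t)\|_{\dot B^{-2}_{\infty,q}}=\infty\quad\text{for every }q\in[1,\infty).
\end{equation}
\item[(iii)] If $n\geq3$, $\epsilon\in[0,2)$ and $p,q\in[1,\infty]$, then
\begin{equation}\label{subcrit}
\limsup_{t\nearrow T}\,(T-t)^{\epsilon/2}\|\varpi(t)\|_{\dot B^{\sigma_p+\epsilon}_{p,q}}\gtrsim_{\varphi,\epsilon}1 .
\end{equation}
\end{enumerate}
\end{theorem}

Here $\varphi$ is the Littlewood-Paley cutoff. Parts (i) and (ii) rest on two estimates in which the pressure controls the velocity, the reverse of the direction given by \eqref{pressure}. The first holds along solutions, in every dimension.

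\begin{theorem}\label{weak}
Let $n\geq3$ and $p\in[1,\infty)$. Let $u$ be a regular solution on $(0,T)$ and let $[t_0,t_1]\subset(0,T)$. If $A\geq1$ and $\|\varpi(t)\|_{\dot B^{\sigma_p}_{p,\infty}}\leq A$ on $[t_0,t_1]$, then
\[
\sup_{t_0\leq t\leq t_1}\|u(t)\|_{L^{n,\infty}}\leq C\|u(t_0)\|_{L^{n,\infty}}+\exp(C\sqrt A),\qquad C=C(\varphi,p).
\]
\end{theorem}

The second holds at a fixed time, in dimension three.

\begin{theorem}\label{static}
Let $u\in\cap_{k\geq0}H^k(\R^3)$ be divergence-free, let $\varpi$ be given by \eqref{pressure}, and let $q\in[1,\infty)$. Then
\[
\|u\|_{\dot B^{-1}_{\infty,9q}}\lesssim_{\varphi,q}\|u\|_{\dot B^{1/2}_{2,\infty}}^{7/9}\,\|\varpi\|_{\dot B^{-2}_{\infty,q}}^{1/9}.
\]
\end{theorem}

The hypotheses on $\varpi$ in these results involve negative regularity, as close to $-2$ as we like. They give no a priori control of the size of $\varpi$ in any critical Lebesgue or Lorentz space. Since $L^{3/2,q}(\R^3)\hookrightarrow\dot B^{-1/2}_{2,q}(\R^3)$, part (i) contains the case $r=\infty$ of the problem in \cite{BW}. As far as we know, \eqref{subcrit} is new for $p=\infty$ and $\epsilon\in[0,1)$. The case $\epsilon=0$ says that a pressure which stays small in $\dot B^{-2}_{\infty,\infty}$ prevents blowup.

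We do not prove (i) for $p=\infty$, for $q=\infty$, or for $n\geq4$. By Theorem \ref{weak} and the Calder\'on-Zygmund inequality, unboundedness for $q=\infty$ and $\frac n2<p<\infty$ is equivalent to the well-known problem of excluding blowup in the class $u\in L^\infty_tL^{n,\infty}_x$. Also, unlike \eqref{dk}, the estimates \eqref{crit} and \eqref{subcrit} do not bound the norm at every individual time.

Several of our tools have precedents. Testing \eqref{ns} with a nonlinear function of $u$ is the method of \cite{BG}. That a slowly varying weight gains a small factor in the pressure term is the idea of \cite{Barker}, and energies attached to the levels of $|u|$ were used by Vasseur \cite{Vas}. Our pointwise interpolation is in the manner of Hedberg \cite{Hed}. The identity \eqref{mono} below is a smoothly weighted form of the one in \cite{SS}. Backward uniqueness enters only through the quoted theorems of \cite{Alb} and \cite{FHW}, and the latter is needed only for the explicit rate in \eqref{crit}.

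Section \ref{spaces} collects facts about function spaces and the known blowup estimates for the velocity. Section \ref{estimates} contains the fixed-time estimates for the pressure, including Theorem \ref{static}. Theorems \ref{weak} and \ref{main} are proved in section \ref{rates}.

\section{Besov and Lorentz spaces}\label{spaces}
Fix a radial cutoff $\varphi$, supported in an annulus, with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\neq0$, as in \cite[Proposition 2.10]{BCD}. We set
\[
\Dj:=\varphi(2^{-j}D),\qquad\dot S_J:=\sum_{j<J}\Dj,\qquad\|f\|_{\dot B^s_{p,q}}:=\big\|j\mapsto2^{js}\|\Dj f\|_{L^p}\big\|_{l^q(\Z)} .
\]
Constants may always depend on $\varphi$, and hence on $n$. We write $H^\infty:=\cap_{k\geq0}H^k$. If $u\in H^\infty$, then the function $\varpi$ in \eqref{pressure} lies in $H^\infty$, and $\varpi=\sum_j\Dj\varpi$ converges absolutely and uniformly. We denote the Lorentz spaces by $L^{r,q}$, with
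\[
\|f\|_{L^{r,\infty}}:=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/r}.
\]
Bernstein's inequality gives
\begin{equation}\label{embed}
\|f\|_{\dot B^{n/p_2+s}_{p_2,q_2}}\lesssim\|f\|_{\dot B^{n/p_1+s}_{p_1,q_1}}\quad\text{for }p_1\leq p_2,\ q_1\leq q_2,
\end{equation}
and real interpolation gives the standard embeddings \cite{Peetre}
\begin{equation}\label{lorentz}
\dot B^{n/p_1-n/r}_{p_1,q}\hookrightarrow L^{r,q}\hookrightarrow\dot B^{n/p_2-n/r}_{p_2,q}\quad\text{for }1\leq p_1<r<p_2\leq\infty .
\end{equation}
In dimension three, \eqref{lorentz} and H\"older's inequality yield
\begin{equation}\label{holder}
\|f\|_{L^{3,5q}}\lesssim_q\|f\|_{\dot B^{1/5}_{5/2,5q}}\leq\|f\|_{\dot B^{1/2}_{2,\infty}}^{4/5}\|f\|_{\dot B^{-1}_{\infty,q}}^{1/5}.
\end{equation}
We will also use the following bound, obtained by splitting the sum where the two entries are equal. For $\alpha,\beta\geq0$ and $\epsilon\in[0,2)$,
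\begin{equation}\label{sum}
\sum_{j\in\Z}\min\big(\alpha2^{(2-\epsilon)j},\beta4^{-j}\big)\lesssim_\epsilon\alpha^{\frac2{4-\epsilon}}\beta^{\frac{2-\epsilon}{4-\epsilon}} .
\end{equation}

We quote three results about the velocity.

\begin{lemma}\label{leray}
(\cite{Leray,Giga}; see also \cite[Section 1]{DK}). If a regular solution blows up at $T$, then $\|u(t)\|_{L^m}\gtrsim_m(T-t)^{-\frac12(1-\frac nm)}$ for all $m\in(n,\infty]$ and $t\in(0,T)$.
\end{lemma}

\begin{lemma}\label{albritton}
(\cite{Alb}). Let $n=3$ and $3<p,q<\infty$. If a regular solution blows up at $T$, then $\|u(t)\|_{\dot B^{s_p}_{p,q}}\to\infty$ as $t\nearrow T$.
\end{lemma}

This is stated in \cite{Alb} for the maximal mild solution with data in $\dot B^{s_p}_{p,q}$. For the data $u(t_0)$, that solution is $u$ itself, by uniqueness and Lemma \ref{leray}.

\begin{lemma}\label{fhw}
(\cite{FHW}, Theorem 1.2). Let $n=3$ and $3\leq q<\infty$. If $M\geq2$ and a regular solution satisfies $\|u(s)\|_{L^{3,q}}\leq M$ for $s\in[t_0,t]$, then
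\[
\|u(t)\|_{L^\infty}\leq\exp\exp\exp(M^{C})\,(t-t_0)^{-1/2},\qquad C=C(q).
\]
\end{lemma}

The last lemma of this section is a familiar gain of regularity from Duhamel's formula (compare \cite{CP}).

\begin{lemma}\label{duhamel}
If $n=3$ and $u$ is a regular solution on $(0,T)$, then for $0<t_0\leq t<T$,
\[
\|u(t)\|_{\dot B^{1/2}_{2,\infty}}\lesssim\|u(t_0)\|_{\dot B^{1/2}_{2,\infty}}+\sup_{t_0\leq s\leq t}\|u(s)\|_{L^{3,\infty}}^2 .
\]
\end{lemma}
\begin{proof}
The weak Young inequality gives $\|\Dj(u\otimes u)\|_{L^2}\lesssim2^{j/2}\|u\|_{L^{3,\infty}}^2$. By Duhamel's formula and Plancherel's theorem,
\[
\|\Dj u(t)\|_{L^2}\lesssim\|\Dj u(t_0)\|_{L^2}+\int_{t_0}^te^{-c4^j(t-s)}2^{3j/2}\|u(s)\|_{L^{3,\infty}}^2\dd s .
\]
Multiply by $2^{j/2}$ and take the supremum over $j$.
\end{proof}

\section{Pressure estimates}\label{estimates}
Throughout this section $u\in H^\infty$ is a divergence-free field, $\varpi$ is given by \eqref{pressure}, and $\varpi_j:=\Dj\varpi$. The letter $h$ denotes either of the weights
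\begin{equation}\label{weights}
h(s)=s^n\qquad\text{or}\qquad h(s)=\log\big(1+(s/\lambda)^n\big),\quad\lambda>0 .
\end{equation}
Both are increasing and satisfy $0\leq sh'(s)\leq nh(s)$. We put
\[
D:=\int_{\R^n}h(|u|)^2|\nabla u|^2\dd x,\qquad W:=h(|u|)u,
\]
so that $\|\nabla W\|_{L^2}^2\leq(n+1)^2D$.

The first estimate bounds the pressure at a point by the weighted dissipation, with the weight evaluated at that same point.

\begin{proposition}\label{pointwise}
There is a function $G\geq0$ with $\|G\|_{L^2}^2\lesssim D$ such that
\begin{equation}\label{pw1}
h(|u(x)|)^2|\varpi_j(x)|\lesssim4^{-j}G(x)^2\quad\text{for all }x\in\R^n,\ j\in\Z .
\end{equation}
For each $\mu>0$ there is a function $G_\mu\geq0$ with $\|G_\mu\|_{L^2}^2\lesssim D/h(\mu)^2$ such that
\begin{equation}\label{pw2}
|\varpi_j(x)|\leq C_1\big(\mu^2+4^{-j}G_\mu(x)^2\big)\quad\text{for all }x\in\R^n,\ j\in\Z .
\end{equation}
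All constants depend only on $\varphi$.
\end{proposition}
\begin{proof}
Let $\kappa_j:=\mathcal F^{-1}(|\xi|^{-2}\varphi(2^{-j}\xi))$, so that $\varpi_j=\nabla^2\kappa_j*(u\otimes u)$, with the indices contracted. Since $\nabla\cdot u=0$, this expression is unchanged when $u$ is replaced by $u-c$ for a constant vector $c$. We have $|\nabla^2\kappa_j(y)|\lesssim2^{nj}(1+2^j|y|)^{-n-3}$. Hence, for every $x$ and every $c$,
\begin{equation}\label{galilean}
|\varpi_j(x)|\lesssim\sum_{i\geq0}2^{-3i}\frac1{|B_i|}\int_{B_i}|u(y)-c|^2\dd y,\qquad B_i:=B(x,2^{i-j}).
\end{equation}

Let $\rho:=\frac{2n}{n+2}\in(1,2)$ and let $\mathcal M$ be the Hardy-Littlewood maximal operator. For a Lipschitz function $f$, put $G[f]:=(\mathcal M|\nabla f|^\rho)^{1/\rho}$. The maximal theorem in $L^{2/\rho}$ gives $\|G[f]\|_{L^2}\lesssim\|\nabla f\|_{L^2}$. By the Sobolev-Poincar\'e inequality, the mean square oscillation of $f$ on $B(x,R)$ is at most $CR^2G[f](x)^2$. Summing over the balls $B(x,2^{-k}R)$ shows that the mean of $f$ on $B(x,R)$ differs from $f(x)$ by at most $CRG[f](x)$. Therefore
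\begin{equation}\label{poincare}
\frac1{|B(x,R)|}\int_{B(x,R)}|f(y)-f(x)|^2\dd y\lesssim R^2G[f](x)^2 .
\end{equation}

{\bf Proof of \eqref{pw1}.} For $\xi,\zeta\in\R^n$ we have the identity
\[
\big(h(|\xi|)\xi-h(|\zeta|)\zeta\big)\cdot(\xi-\zeta)=\tfrac12\big(h(|\xi|)+h(|\zeta|)\big)|\xi-\zeta|^2+\tfrac12\big(h(|\xi|)-h(|\zeta|)\big)\big(|\xi|^2-|\zeta|^2\big).
\]
The last term is non-negative, because $h$ is increasing. Thus
\[
h(|u(x)|)\,|u(y)-u(x)|\leq2|W(y)-W(x)| .
\]
Take $c=u(x)$ in \eqref{galilean} and apply \eqref{poincare} to $W$. Since $\sum_{i\geq0}2^{-3i}4^{i}<\infty$, we obtain \eqref{pw1} with $G=G[W]$.

{\bf Proof of \eqref{pw2}.} Let $u^\mu:=(1-\mu/|u|)_+u$. Then $|u-u^\mu|\leq\mu$, and $|\nabla u^\mu|\leq|\nabla u|\mathbf 1_{\{|u|>\mu\}}$ almost everywhere. In particular $\|\nabla u^\mu\|_{L^2}^2\leq D/h(\mu)^2$. Take $c=u^\mu(x)$ in \eqref{galilean}, use
\[
|u(y)-c|\leq\mu+|u^\mu(y)-u^\mu(x)|,
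\]
and apply \eqref{poincare} to $u^\mu$. This gives \eqref{pw2} with $G_\mu=G[u^\mu]$.
\end{proof}

For the rest of the section $n=3$ and $Z:=\|u\|_{\dot B^{1/2}_{2,\infty}}$, which we may assume to be positive. Given a centre $x_0\in\R^3$ and a radius $R>0$, write $y=(x-x_0)/R$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. We define the scale-invariant quantities
\[
e(x_0,R):=\frac1R\int\frac{|u|^2}{\langle y\rangle^3}\dd x,\qquad
\theta(x_0,R):=\frac1R\int\frac{|y\times u|^2}{\langle y\rangle^5}\dd x,\qquad
\pi(x_0,R):=\frac1R\int\frac{\varpi}{\langle y\rangle^5}\dd x .
\]
They measure the local energy, its tangential part, and the local mean of the pressure. Theorem \ref{static} will follow from the next two lemmas.

\begin{lemma}\label{mono-lemma}
For all $x_0$ and $R$,
\begin{equation}\label{mono}
R\,\partial_Re=3\theta+3\pi .
\end{equation}
\end{lemma}
\begin{proof}
Since $e=R^2\int(R^2+|x-x_0|^2)^{-3/2}|u|^2\dd x$, differentiation gives
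\begin{equation}\label{eprime}
R\,\partial_Re=\frac1R\int\frac{2|y|^2-1}{\langle y\rangle^5}|u|^2\dd x .
\end{equation}
We test the equation $\nabla^2:(u\otimes u+\varpi I)=0$ against $\phi=-\langle y\rangle^{-1}$. This is legitimate, because cutting $\phi$ off at radius $L$ produces errors of size $L^{-3}\int_{|y|\approx L}(|u|^2+|\varpi|)$, which tend to zero. We have
\[
\nabla_y^2\phi=\langle y\rangle^{-5}\big(\langle y\rangle^2I-3y\otimes y\big),\qquad\Delta_y\phi=3\langle y\rangle^{-5}.
\]
Using $(y\cdot u)^2=|y|^2|u|^2-|y\times u|^2$, we obtain
\[
0=\int\langle y\rangle^{-5}\Big((1-2|y|^2)|u|^2+3|y\times u|^2+3\varpi\Big)\dd x .
\]
Together with \eqref{eprime}, this is \eqref{mono}.
\end{proof}

The second lemma says that a divergence-free field with some regularity cannot be nearly radial.

\begin{lemma}\label{coercive}
For all $x_0$ and $R$ we have $e\lesssim Z^2$ and $\theta\gtrsim Z^{-7}e^{9/2}$.
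\end{lemma}
\begin{proof}
Replacing $u$ by $Ru(x_0+R\,\cdot)$ changes $Z$ by a bounded factor, so we may take $x_0=0$ and $R=1$. Put $\psi:=\langle x\rangle^{-3}$. For $J\in\Z$, the field $v:=\dot S_Ju$ satisfies
\begin{equation}\label{split}
\|u-v\|_{L^2}\lesssim2^{-J/2}Z,\qquad\|\nabla v\|_{L^2}\lesssim2^{J/2}Z .
\end{equation}
Taking $J=0$ and using Sobolev's inequality, we find
\[
e\leq2\|u-v\|_{L^2}^2+2\|\psi\|_{L^{3/2}}\|v\|_{L^6}^2\lesssim Z^2 .
\]
This proves the first claim, at every centre and radius.

For the second claim we use the vector potential of the Poincar\'e lemma,
\[
\Psi(x):=\int_0^1g(sx)\dd s,\qquad g(z):=u(z)\times z .
\]
Since $\nabla\cdot u=0$, we have $\nabla_x\times(g(sx))=\partial_s(s^2u(sx))$, and so $\nabla\times\Psi=u$. By Minkowski's inequality,
\[
\|\psi\Psi\|_{L^2}\leq\int_0^1s^{-3/2}\big\|\langle z/s\rangle^{-3}g(z)\big\|_{L^2_z}\dd s .
\]
We bound the norm inside the integral in two ways. As $\langle z/s\rangle^{-3}\leq\langle z\rangle^{-5/2}$ for $s\leq1$, its square is at most $\theta$. As $\langle z/s\rangle^{-6}|z|^2\leq s^2\langle z/s\rangle^{-3}$, its square is also at most $s^3e(0,s)\lesssim s^3Z^2$. Hence
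\[
\|\psi\Psi\|_{L^2}\lesssim\int_0^\infty\min\big(Z,s^{-3/2}\theta^{1/2}\big)\dd s=3Z^{1/3}\theta^{1/3}.
\]
Now integrate by parts, which is permitted because $|\Psi(x)|\leq|x|\,\|u\|_{L^\infty}$ and $v\in H^1$:
\[
e=\int\psi\,u\cdot(u-v)\dd x+\int\Psi\cdot\nabla\times(\psi v)\dd x .
\]
We have $|\nabla\times(\psi v)|\lesssim\psi\,(|\nabla v|+|v|/|x|)$, so Hardy's inequality gives
\[
e\leq e^{1/2}\|u-v\|_{L^2}+C\|\nabla v\|_{L^2}Z^{1/3}\theta^{1/3}.
\]
By \eqref{split}, we can choose $J$ with $2^J\approx Z^2/e$ so that $\|u-v\|_{L^2}\leq\frac12e^{1/2}$ and $\|\nabla v\|_{L^2}\lesssim Z^2e^{-1/2}$. Then $e^{3/2}\lesssim Z^{7/3}\theta^{1/3}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
Define
\[
\bar e(R):=\sup_{x_0}e(x_0,R),\qquad\Pi(R):=\sup_{x_0}\,\max(-\pi(x_0,R),0).
\]

{\bf Bounds for $\Pi$.} We have $\pi(\cdot,R)=R^2k_R*\varpi$, where $k=\langle\cdot\rangle^{-5}$ and $k_R=R^{-3}k(\cdot/R)$. Both $k$ and $\Delta^2k$ are integrable, so
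\[
\|k_R*\varpi_j\|_{L^\infty}\lesssim\min\big(1,(2^jR)^{-4}\big)\|\varpi_j\|_{L^\infty}.
\]
It follows that
\[
\Pi(R)\lesssim\sum_{j\in\Z}\min\big((2^jR)^2,(2^jR)^{-2}\big)\,4^{-j}\|\varpi_j\|_{L^\infty}.
\]
Young's inequality for sequences then gives
\begin{equation}\label{Pi}
\|\Pi\|_{L^q(\mathrm dR/R)}\lesssim\|\varpi\|_{\dot B^{-2}_{\infty,q}} .
\end{equation}

{\bf Bounds for $\bar e$.} By \eqref{eprime} we have $|R\,\partial_Re|\leq2e\lesssim Z^2$, so $\bar e$ is a Lipschitz function of $\log R$. For each $R$ the supremum defining $\bar e(R)$ is attained, because $e(\cdot,R)$ is continuous and vanishes at infinity. If $\bar e$ is differentiable at $R$ and $x_0$ is a maximiser, then $\bar e-e(x_0,\cdot)$ has a minimum at $R$, so $\bar e'(R)=\partial_Re(x_0,R)$. Lemmas \ref{mono-lemma} and \ref{coercive} therefore give
\begin{equation}\label{ode}
R\,\bar e'(R)\geq cZ^{-7}\bar e(R)^{9/2}-3\Pi(R)\quad\text{for almost every }R .
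\end{equation}
By H\"older's inequality, $\bar e(R)\lesssim\min(R\|u\|_{L^6}^2,R^{-1}\|u\|_{L^2}^2)$. We may thus multiply \eqref{ode} by $\bar e^{\,9(q-1)/2}$ and integrate against $\mathrm dR/R$ over $(0,\infty)$. The left hand side integrates to zero, and H\"older's inequality yields
\begin{equation}\label{ebar}
\|\bar e^{\,9/2}\|_{L^q(\mathrm dR/R)}\lesssim Z^7\|\Pi\|_{L^q(\mathrm dR/R)} .
\end{equation}

{\bf Conclusion.} For $R\in[2^{-j},2^{1-j}]$, the Cauchy-Schwarz inequality gives
\[
|\Dj u(x_0)|\lesssim R^{-3}\int\langle y\rangle^{-4}|u|\dd x\lesssim2^j\,\bar e(R)^{1/2}.
\]
Hence $\|u\|_{\dot B^{-1}_{\infty,9q}}^{9q}\lesssim_q\int_0^\infty\bar e^{\,9q/2}\dd R/R$. The theorem follows from \eqref{ebar} and \eqref{Pi}.
\end{proof}

\begin{remark}
Only the negative part of the local means of $\varpi$ enters \eqref{ebar}. The restriction to $n=3$ comes from \eqref{mono}: it is in this dimension that the virial identity acts on the scale-invariant local energy.
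\end{remark}

\section{Proof of blowup rates}\label{rates}
Let $u$ be a regular solution, let $h$ be one of the weights \eqref{weights}, and define
\[
\Phi(s):=\int_0^sh(\sigma)^2\sigma\dd\sigma,\qquad E(t):=\int_{\R^n}\Phi(|u(t,x)|)\dd x .
\]
The regularity of $u$ ensures that $E$ is continuously differentiable and justifies the integrations by parts below. We multiply \eqref{ns} by $h(|u|)^2u$ and integrate. The transport term vanishes, and with $h,h'$ evaluated at $|u|$ we obtain
\[
E'+D+2\int hh'|u|\,\big|\nabla|u|\big|^2\dd x=2\int\varpi\,hh'\,u\cdot\nabla|u|\dd x .
\]
The third term on the left is non-negative, so Young's inequality gives
\begin{equation}\label{energy}
E'+\tfrac12D\leq2\int\big(|u|\,h'(|u|)\big)^2\varpi^2\dd x .
\end{equation}

We will deduce Theorem \ref{weak} from a more precise statement. Besides a bound in $\dot B^{-2}_{\infty,\infty}$, it asks only for a bound on the volume where each $\varpi_j$ exceeds one fixed multiple of its critical size.

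\begin{proposition}\label{cells}
There are constants $\eta\in(0,1)$ and $C$, depending only on $\varphi$, with the following property. Let $A,V\geq1$, and suppose that for all $t\in[t_0,t_1]\subset(0,T)$ and $j\in\Z$,
\begin{equation}\label{cellhyp}
\|\varpi_j(t)\|_{L^\infty}\leq A4^j,\qquad\big|\{x:|\varpi_j(t,x)|>\eta4^j\}\big|\leq V2^{-nj}.
\end{equation}
Then
\[
Y:=\sup_{t_0\leq t\leq t_1}\|u(t)\|_{L^{n,\infty}}\leq C\|u(t_0)\|_{L^{n,\infty}}+e^{C\sqrt A}\,V^{4/n}.
\]
\end{proposition}
\begin{proof}
Note that $Y<\infty$, since $u\in C([t_0,t_1];L^n)$. Fix $\lambda>0$ and take $h(s)=\log(1+(s/\lambda)^n)$. Put
\[
z:=(|u|/\lambda)^n,\qquad\vartheta:=\frac z{1+z}.
\]
Then $|u|h'(|u|)=n\vartheta$ and $\vartheta\leq\min(1,z,h(|u|))$, and \eqref{energy} reads
\begin{equation}\label{energy2}
E'+\tfrac12D\leq2n^2\int\vartheta^2\varpi^2\dd x .
\end{equation}
Let $\mu:=\lambda e^{C_2\sqrt A}$ and $\Lambda:=(2C_1/\eta)^{1/2}\mu$, where $C_1$ is the constant in \eqref{pw2}. The constants $\eta$ and $C_2$ will be chosen below. At each point $(t,x)$ we divide the indices $j$ into three sets:
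\[
J_1:=\{j:|\varpi_j|\leq\eta4^j\},\qquad J_2:=\{j\notin J_1:2^j>\Lambda\},\qquad J_3:=\{j\notin J_1:2^j\leq\Lambda\}.
\]
Writing $P_i:=\sum_{j\in J_i}|\varpi_j|$, we have $\varpi^2\leq3(P_1^2+P_2^2+P_3^2)$.

{\bf Bounds for $P_1$.} By \eqref{pw1}, and \eqref{sum} with $\epsilon=0$,
\[
h^2P_1\lesssim\sum_j\min\big(\eta h^24^j,4^{-j}G^2\big)\lesssim\eta^{1/2}hG .
\]
Since $\vartheta\leq h$, it follows that $\int\vartheta^2P_1^2\lesssim\eta D$. We fix $\eta$ so small that $6n^2\int\vartheta^2P_1^2\leq\frac18D$.

{\bf Bounds for $P_2$.} If $j\in J_2$, then $C_1\mu^2=\frac12\eta\Lambda^2<\frac12|\varpi_j|$. So \eqref{pw2} improves to $|\varpi_j|\leq2C_14^{-j}G_\mu^2$. Combining this with $|\varpi_j|\leq A4^j$ and \eqref{sum}, we get $P_2\lesssim A^{1/2}G_\mu$. Since $\vartheta\leq1$ and $h(\mu)\geq nC_2\sqrt A$,
\[
\int\vartheta^2P_2^2\dd x\lesssim\frac{AD}{h(\mu)^2}\leq\frac D{C_2^2}.
\]
We fix $C_2$ so large that $6n^2\int\vartheta^2P_2^2\leq\frac18D$.

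{\bf Bounds for $P_3$.} Let $r:=\frac{3n}4>2$, so that $2-\frac nr=\frac23$. By \eqref{cellhyp},
\[
\|P_3\|_{L^r}\leq\sum_{2^j\leq\Lambda}A4^j(V2^{-nj})^{1/r}\lesssim AV^{1/r}\Lambda^{2/3}.
\]
Define $r_*$ by $\frac1{r_*}=\frac12-\frac1r$. We have $|\{z>s\}|\leq(Y/\lambda)^ns^{-1}$ for $s>0$. Since $\vartheta\leq\min(1,z)$ and $r_*>1$, this gives $\int\vartheta^{r_*}\lesssim(Y/\lambda)^n$. By H\"older's inequality,
\[
6n^2\int\vartheta^2P_3^2\dd x\leq C(Y/\lambda)^{n-8/3}A^2V^{2/r}\Lambda^{4/3}\leq HY^{n-8/3}\lambda^{4-n},\qquad H:=e^{C\sqrt A}V^{8/(3n)} .
\]
Inserting the three bounds in \eqref{energy2}, we arrive at
\begin{equation}\label{energy3}
E'+\tfrac14D\leq HY^{n-8/3}\lambda^{4-n}\quad\text{on }[t_0,t_1].
\end{equation}

{\bf Bounds for $E$.} As $h$ is increasing, $E\leq\frac12\|W\|_{L^2}^2$. Let $\delta\in(0,1)$. On the set where $|u|\leq\delta\lambda$, we use $h(|u|)\leq z$ to get
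\[
\int_{|u|\leq\delta\lambda}|W|^2\dd x\leq\lambda^{-2n}\int_{|u|\leq\delta\lambda}|u|^{2n+2}\dd x\lesssim\delta^{n+2}Y^n\lambda^{2-n}.
\]
On its complement, the inequalities of H\"older and Sobolev give
\[
\int_{|u|>\delta\lambda}|W|^2\dd x\leq\big|\{|u|>\delta\lambda\}\big|^{2/n}\|W\|_{L^{2n/(n-2)}}^2\lesssim\Big(\frac Y{\delta\lambda}\Big)^2D .
\]
The maximum of $E$ on $[t_0,t_1]$ is attained either at $t_0$ or at a time where $E'\geq0$. At such a time, \eqref{energy3} gives $D\leq4HY^{n-8/3}\lambda^{4-n}$. Therefore
\begin{equation}\label{maxE}
\lambda^{n-2}\max_{[t_0,t_1]}E\lesssim\lambda^{n-2}E(t_0)+\delta^{n+2}Y^n+\delta^{-2}HY^{n-2/3}.
\end{equation}

{\bf Conclusion.} Let $Y_0:=\|u(t_0)\|_{L^{n,\infty}}$. Since $n\geq3$,
\[
E(t_0)=\int_0^\infty h(s)^2s\,\big|\{|u(t_0)|>s\}\big|\dd s\leq Y_0^n\int_0^\infty h(s)^2s^{1-n}\dd s\lesssim Y_0^n\lambda^{2-n}.
\]
In the other direction, $E(t)\geq\Phi(\lambda)|\{|u(t)|>\lambda\}|$, and $\Phi(\lambda)$ is a fixed positive multiple of $\lambda^2$. Taking the supremum over $\lambda$ in \eqref{maxE}, we find
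\[
Y^n\lesssim Y_0^n+\delta^{n+2}Y^n+\delta^{-2}HY^{n-2/3}.
\]
We choose $\delta$ small enough to absorb the second term, and we absorb the third by Young's inequality. This yields $Y\lesssim Y_0+H^{3/2}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
By hypothesis, $\|\varpi_j\|_{L^p}\leq A2^{j(2-n/p)}$. Bernstein's inequality gives $\|\varpi_j\|_{L^\infty}\leq CA4^j$, and Chebyshev's inequality gives
\[
|\{|\varpi_j|>\eta4^j\}|\leq(A/\eta)^p2^{-nj}.
\]
Apply Proposition \ref{cells} with $CA$ in place of $A$ and with $V=(A/\eta)^p$, noting that $V\leq e^{C(\varphi,p)\sqrt A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf The critical case.} Let $n=3$ and $p,q\in[1,\infty)$. We write $C_u$ for constants which may also depend on $u(t_0)$, and we put
\[
A(t):=1+\sup_{t_0\leq s\leq t}\|\varpi(s)\|_{\dot B^{\sigma_p}_{p,\infty}} .
\]
Theorem \ref{weak} and Lemma \ref{duhamel} give
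\[
\|u(t)\|_{\dot B^{1/2}_{2,\infty}}\leq C_u\exp\big(C\sqrt{A(t)}\big).
\]
By \eqref{holder}, applied with $9q$ in place of $q$, and Theorem \ref{static},
\begin{equation}\label{key}
\|u(t)\|_{L^{3,45q}}\lesssim_q\|u(t)\|_{\dot B^{1/2}_{2,\infty}}^{43/45}\|\varpi(t)\|_{\dot B^{-2}_{\infty,q}}^{1/45}\leq C_u\exp\big(C\sqrt{A(t)}\big)\|\varpi(t)\|_{\dot B^{-2}_{\infty,q}}^{1/45}.
\end{equation}
By \eqref{lorentz}, the left hand side controls $\|u(t)\|_{\dot B^{-1/4}_{4,45q}}$, which tends to infinity by Lemma \ref{albritton}. If $A(t)$ is bounded, then \eqref{limit} follows. This proves (ii). Together with \eqref{embed}, it already shows that $\|\varpi(t)\|_{\dot B^{\sigma_p}_{p,q}}$ is unbounded.

For the rate, let $N(t)$ be one plus the left hand side of \eqref{crit}, and let
\[
M(t):=2+\sup_{t_0\leq s\leq t}\|u(s)\|_{L^{3,45q}} .
\]
By \eqref{key} and \eqref{embed}, we have $M(t)\leq C_u\exp(C\sqrt{N(t)})$ with $C=C(\varphi,p,q)$. Lemmas \ref{leray} and \ref{fhw} give
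\[
(T-t)^{-1/2}\lesssim\|u(t)\|_{L^\infty}\leq\exp\exp\exp\big(M(t)^C\big)\,(t-t_0)^{-1/2}.
\]
Taking four logarithms, we find that for $t$ close to $T$,
\[
\log\log\log\log\frac1{T-t}\leq C\sqrt{N(t)}+C_u .
\]
The left hand side tends to infinity as $t\nearrow T$, so this proves (i).

{\bf The subcritical case.} Let $n\geq3$ and $\epsilon\in[0,2)$. By \eqref{embed}, it suffices to prove \eqref{subcrit} for $B(t):=\|\varpi(t)\|_{\dot B^{-2+\epsilon}_{\infty,\infty}}$. Take $h(s)=s^n$ and $m:=2n+2$, so that $E=\frac1m\|u\|_{L^m}^m$. By \eqref{pw1} and \eqref{sum},
\[
h^2|\varpi|\lesssim\sum_j\min\big(h^2B\,2^{(2-\epsilon)j},4^{-j}G^2\big)\lesssim_\epsilon(h^2B)^{\frac2{4-\epsilon}}\,G^{\frac{2(2-\epsilon)}{4-\epsilon}} .
\]
Raise this to the power $2-\frac\epsilon2$, multiply by $(h^2|\varpi|)^{\epsilon/2}$, and divide by $h^2$ where $h\neq0$. The result is
\[
h^2\varpi^2\lesssim_\epsilon B\,\big(h^2|\varpi|\big)^{\epsilon/2}G^{2-\epsilon}.
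\]
The Calder\'on-Zygmund inequality gives $\int h^2|\varpi|\leq\|u\|_{L^m}^{m-2}\|\varpi\|_{L^{m/2}}\lesssim E$. Since $|u|h'(|u|)=nh(|u|)$, it follows from \eqref{energy} and H\"older's inequality that
\begin{equation}\label{sub-energy}
E'+\tfrac12D\leq C_3B\,E^{\epsilon/2}D^{1-\epsilon/2},\qquad C_3=C_3(\varphi,\epsilon).
\end{equation}
On the other hand, Lemma \ref{leray} gives $E(t)\gtrsim(T-t)^{-(n+2)/2}$.

If $\epsilon=0$ and $\limsup_{t\nearrow T}B(t)<1/(2C_3)$, then \eqref{sub-energy} shows that $E$ is non-increasing near $T$, which is impossible. If $\epsilon>0$, then \eqref{sub-energy} and Young's inequality give $E'\leq CB^{2/\epsilon}E$. Hence
\[
C\int_{t_0}^tB(s)^{2/\epsilon}\dd s\geq\log\frac{E(t)}{E(t_0)}\geq\frac{n+2}2\log\frac1{T-t}-C_u .
\]
This forces $\limsup_{t\nearrow T}(T-t)B(t)^{2/\epsilon}\geq\frac{n+2}{2C}$, which proves (iii) and completes the proof of Theorem \ref{main}.
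\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Alb} D. Albritton, Blow-up criteria for the Navier-Stokes equations in non-endpoint critical Besov spaces, {\em Anal. PDE} 11 (2018).
\bibitem{AB} L. Alp\"oge and T. Buckmaster, Finite-time blow-up for the Navier-Stokes equations, preprint, November 2026.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\em Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Barker} T. Barker, Higher integrability and the number of singular points for the Navier-Stokes equations with a scale-invariant bound, {\em Proc. Amer. Math. Soc. Ser. B} 11 (2024).
\bibitem{BW} T. Barker and W. Wang, Estimates of the singular set for the Navier-Stokes equations with supercritical assumptions on the pressure, arXiv:2111.15444.
\bibitem{BG} L. C. Berselli and G. P. Galdi, Regularity criteria involving the pressure for the weak solutions to the Navier-Stokes equations, {\em Proc. Amer. Math. Soc.} 130 (2002).
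\bibitem{CP} J.-Y. Chemin and F. Planchon, Self-improving bounds for the Navier-Stokes equations, {\em Bull. Soc. Math. France} 140 (2012).
\bibitem{CZ} Q. Chen and Z. Zhang, Regularity criterion via the pressure on weak solutions to the 3D Navier-Stokes equations, {\em Proc. Amer. Math. Soc.} 135 (2007).
\bibitem{DK} J. P. Davies and G. S. Koch, Navier-Stokes blow-up rates in certain Besov spaces whose regularity exceeds the critical value by $\epsilon\in[1,2]$, arXiv:2203.12993.
\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness, {\em Russian Math. Surveys} 58 (2003).
\bibitem{FJN} J. Fan, S. Jiang and G. Ni, On regularity criteria for the $n$-dimensional Navier-Stokes equations in terms of the pressure, {\em J. Differential Equations} 244 (2008).
\bibitem{FHW} W. Feng, J. He and W. Wang, Quantitative bounds for critically bounded solutions to the three-dimensional Navier-Stokes equations in Lorentz spaces, arXiv:2201.04656.
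\bibitem{GKP} I. Gallagher, G. S. Koch and F. Planchon, Blow-up of critical Besov norms at a potential Navier-Stokes singularity, {\em Comm. Math. Phys.} 343 (2016).
\bibitem{Giga} Y. Giga, Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier-Stokes system, {\em J. Differential Equations} 62 (1986).
\bibitem{Hed} L. I. Hedberg, On certain convolution inequalities, {\em Proc. Amer. Math. Soc.} 36 (1972).
\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.
\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, {\em Acta Math.} 63 (1934).
\bibitem{OpenAI} OpenAI, Finite time blowup for Navier-Stokes, preprint, 2026.
\bibitem{Peetre} J. Peetre, Espaces d'interpolation et th\'eor\`eme de Soboleff, {\em Ann. Inst. Fourier} 16 (1966).
\bibitem{Phuc} N. C. Phuc, The Navier-Stokes equations in nonendpoint borderline Lorentz spaces, {\em J. Math. Fluid Mech.} 17 (2015).
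\bibitem{PY} B. Pineau and X. Yu, New regularity criteria for the Navier-Stokes equations in terms of pressure, arXiv:1910.08911.
\bibitem{SS} G. Seregin and V. \v Sver\'ak, Navier-Stokes equations with lower bounds on the pressure, {\em Arch. Ration. Mech. Anal.} 163 (2002).
\bibitem{Tao} T. Tao, Quantitative bounds for critically bounded solutions to the Navier-Stokes equations, {\em Proc. Sympos. Pure Math.} 104 (2021).
\bibitem{Vas} A. Vasseur, A new proof of partial regularity of solutions to Navier-Stokes equations, {\em NoDEA} 14 (2007).
\end{thebibliography}
\end{document}
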